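\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{times}

\numberwithin{equation}{section}
\newtheorem{theorem}{THEOREM}[section]
\newtheorem{lemma}[theorem]{LEMMA}
\newtheorem{corollary}[theorem]{COROLLARY}
\newtheorem{proposition}[theorem]{PROPOSITION}
\newtheorem{problem}[theorem]{PROBLEM}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{DEFINITION}

\newcommand{\claim}{\par\medskip\noindent\textbf{Claim. }}
\newcommand{\pfclaim}{\par\smallskip\noindent\textbf{Proof of claim. }}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\D}{\langle D\rangle}
\newcommand{\Db}{\langle\overline D\rangle}
\newcommand{\psub}{\langle{\supset}\rangle}
\newcommand{\psup}{\langle{\subset}\rangle}
\newcommand{\Lsub}{\mathcal L_{\mathrm{sub}}}
\newcommand{\Lsup}{\mathcal L_{\mathrm{sup}}}
\newcommand{\PS}{\textup{\textsc{PSpace}}}
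\newcommand{\Test}{\mathsf{Test}}
\newcommand{\sub}{\subseteq}
\newcommand{\up}{{\uparrow}}
\newcommand{\Up}{{\Uparrow}}

\title{Logics of sub-intervals and super-intervals\\ over arbitrary linear orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The modal logic of the sub-interval relation is one of the smallest fragments of Halpern and Shoham's interval temporal logic. It is known to be \PS-complete over dense linear orders, and undecidable over finite and over discrete ones. Its decidability over the class of all linear orders has been left open.

We prove that it is \PS-complete over this class. This holds for strict and for proper sub-intervals, separately or together, with or without one-point intervals. We also show that a single compact set of reals suffices to satisfy all satisfiable formulas. The proof resembles the dissection method of spatial logic. Once exponentially many end points of an interval have been set aside, the remainder can be replaced by a dense arrangement of simpler models that do not interact with one another.

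A two-dimensional form of the construction shows that the logic of super-intervals is also decidable over the class of all linear orders.
\end{abstract}

\section{Introduction}

Temporal formulas can be evaluated at intervals of a linear order instead of at its points. The logic HS of Halpern and Shoham \cite{HS91} does this, with a modality for each way in which two intervals can be placed. Since HS is undecidable, much effort has gone into classifying its fragments; see \cite{journey,dark}. Over the class of all linear orders, the logics of the single relations `meets', `later', `begins' and `ends', and of their converses, are decidable. Those of `overlaps' and its converse are not. This leaves the relation `during' and its converse. The corresponding formulas $\D\varphi$ and $\Db\varphi$ say that $\varphi$ holds at some sub-interval, and at some super-interval, of the current one.

The behaviour of $\D$ depends sharply on the order. Over dense orders its logic is \PS-complete, by work of Shapirovsky and Shehtman \cite{SS03,Shap05} and of Bresolin, Goranko, Montanari and Sala \cite{BGMS10}. Montanari, Puppis and Sala \cite{MPS15} extended this to a language containing $\Db$ as well. In contrast, Marcinkowski and Michaliszyn \cite{MM14} proved that the logic of sub-intervals is undecidable over finite orders and over discrete orders. Over finite orders, decidability returns if the relation is made reflexive \cite{MPHS10}, or if valuations are required to be homogeneous \cite{BMMPS22}.

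None of this decides the case of arbitrary linear orders, which is recorded as open in, for example, \cite{MM14,BMMPS22}. The language can say that an interval has a given finite number of points, so we cannot confine ourselves to dense orders. But the undecidability proof needs discreteness as a hypothesis.

Here we settle the question for both modalities. Satisfiability of the logic of sub-intervals over arbitrary linear orders is \PS-complete, and every satisfiable formula has a model based on a compact subset of $\R$ (theorem~\ref{thm:sub}). Satisfiability of the logic of super-intervals over arbitrary linear orders is decidable (theorem~\ref{thm:sup}). For the latter logic we prove \PS-hardness, but obtain no upper bound on the complexity.

\smallskip

Our method has a parallel in spatial logic. Tarski's dissection lemma \cite{Tar38,McKT44} finds, inside a given open set, any finite number of disjoint open sets with a common boundary. One can put an unrelated model on each of them, and every boundary point will see all these models. Goldblatt and Hodkinson \cite[\S\S7--8]{GH16} use this to represent finite transitive frames that need not be reflexive. They treat a reflexive root by dissection and an irreflexive root by setting aside a discrete set, and they strengthen the inductive hypothesis by prescribing part of the representation in advance. We borrow the idea of dissection to obtain models over compact sets of reals. Our proof runs as follows.
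\begin{enumerate}
\item We describe a model by its \emph{profile}, which prescribes what remains visible as its first few points are removed one by one. Dissection lets us assemble a model with a given profile from a finite array and some independently chosen models.

\item We show that every sufficiently large model yields such an array, together with simpler models to use as the pieces. The point is to find a place, near both ends of the interval, at which the dissection can begin. A counting argument finds one within exponential distance of the ends.

\item Profiles are decreasing sequences of sets, so they have short descriptions even when they are exponentially long. This gives an algorithm running in polynomial space.
\end{enumerate}

Several ingredients have other precedents. Dense sums of linear orders are the shuffles of L\"auchli and Leonard \cite{LL66}. Placing models in disjoint intervals or boxes is familiar from the dense case \cite{Gol80,SS03,BGMS10}. For super-intervals, we glue rectangles along their boundary data and shuffle them along an antidiagonal, as Hirsch and Reynolds \cite{HR18} do over $\R^2$. What we add is the treatment of points with immediate neighbours, between which nothing can in general be inserted.

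Section~\ref{sec:basic} fixes notation. Part~I deals with sub-intervals and part~II with super-intervals. Neither part depends on the other.

\section{Basic definitions}\label{sec:basic}

\subsection{Languages and semantics}\label{ss:lang}

An \emph{interval} of a linear order $X$ is a set $[a,b]=\{x\in X:a\leq x\leq b\}$, where $a\leq b$. The convex sets $(a,b)$, $[a,b)$ and $(a,b]$ are defined as usual, and may be empty.

Formulas of $\Lsub$ are built from atoms and $\top$ using $\neg$, $\wedge$, $\D$ and $\psub$. Formulas of $\Lsup$ use $\Db$ and $\psup$ in place of the last two connectives. A \emph{model over $X$} assigns an arbitrary set of intervals to each atom. The boolean connectives have their usual meaning, and:
\begin{enumerate}
\item $[a,b]\models\D\varphi$ iff $[c,d]\models\varphi$ for some $c,d$ with $a<c\leq d<b$;
\item $[a,b]\models\psub\varphi$ iff $[c,d]\models\varphi$ for some interval $[c,d]\subsetneq[a,b]$;
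\item $\Db$ and $\psup$ are interpreted by the converses of these two relations.
\end{enumerate}
A formula is \emph{satisfiable over $X$} if it is true at some interval in some model over $X$. It is \emph{satisfiable} if this holds for some $X$.

For example, $\pi=\neg\psub\top$ defines the one-point intervals, and $\upsilon=\neg\pi\wedge\neg\psub\neg\pi$ the two-point intervals. The formula $\psub\upsilon\wedge\psub(\neg\pi\wedge\neg\upsilon\wedge\neg\psub\upsilon)$ is satisfiable, but not over any dense or any discrete order.

To \emph{relativise} a formula to $\alpha$ is to replace each subformula $\Diamond\psi$, where $\Diamond$ is any of the modalities, by $\Diamond(\alpha\wedge\psi)$, and to conjoin $\alpha$ to the result. Some authors exclude one-point intervals. For $\Lsub$, their semantics reduces to ours by relativising to $\neg\pi$. For $\Lsup$, the choice does not affect satisfiability, as will be clear from section~\ref{ss:planes}.

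\subsection{Types}\label{ss:types}

Fix a formula $\varphi$ of $\Lsub$ or $\Lsup$. Let $\Phi$ consist of $\top$ and the subformulas of $\varphi$, and put $m=|\Phi|$. A \emph{type} is a set $t\sub\Phi$ such that $\top\in t$, and for formulas in $\Phi$ we have $\neg\psi\in t$ iff $\psi\notin t$, and $\psi\wedge\chi\in t$ iff $\psi,\chi\in t$.

Let $O,P\sub\Phi$. A type $t$ \emph{fits} $(O,P)$ if, for all formulas $\D\psi$ and $\psub\chi$ in $\Phi$,
\[
\D\psi\in t\iff\psi\in O,\qquad\qquad\psub\chi\in t\iff\chi\in P.
\]
For $\Lsup$, read $\Db$ and $\psup$ here. We write
\[
\Theta(O,P)=\{t:t\mbox{ is a type that fits }(O,P)\mbox{, and }t\sub P\},
\qquad R(O,P)=\bigcup\Theta(O,P).
\]

We will need to use all the types in such a set repeatedly. Given a finite set of at least $2^m$ \emph{colours}, fix a surjection from it onto each non-empty set $\Theta$ of types. To choose a type from $\Theta$ \emph{according to} a colour is to apply this surjection.

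\subsection{Arrays}

An \emph{array of size $(k,l)$} is a map $G:\{0,\ldots,k\}\times\{0,\ldots,l\}\to\wp(\Phi)$ that is \emph{antitone}: $G(i,j)\supseteq G(i',j')$ whenever $i\leq i'$ and $j\leq j'$. Its \emph{cells} are the pairs $(i,j)$ with $i<k$ and $j<l$. A cell $(i,j)$ is \emph{correct} if there is a type $t$ such that
\begin{equation}\label{e:correct}
\begin{array}{l}
t\mbox{ fits }\big(G(i+1,j+1),\;G(i+1,j)\cup G(i,j+1)\big),\mbox{ and}\\[3pt]
G(i,j)=t\cup G(i+1,j)\cup G(i,j+1).
\end{array}
\end{equation}
A sequence of sets will be called \emph{decreasing} if each term contains the next. Repetitions are allowed.

\subsection{The lower bound}

\begin{lemma}\label{lem:hard}
Satisfiability is \PS-hard for formulas using just one of the four modalities.
\end{lemma}

\begin{proof}
Satisfiability of basic modal formulas in transitive Kripke models is \PS-hard \cite{Lad77}. Given such a formula $\alpha$, read its diamond as the chosen modality and relativise to a new atom $p$. If the result is satisfiable, the intervals satisfying $p$ form a transitive model of $\alpha$.

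Conversely, if $\alpha$ has a transitive model, then by unravelling it has one on a countable tree of height at most $\omega$, under the proper descendant relation. Assign intervals of $\Q$ with distinct end points to the nodes. Give $[0,1]$ to the root, and give the children of a node pairwise disjoint intervals lying strictly inside that of their parent. On these intervals, the relations interpreting $\D$ and $\psub$ both coincide with the descendant relation. So we can copy the valuation and make $p$ true just at these intervals. For $\Db$ and $\psup$, use $[-a,2-b]$ in place of $[a,b]$.
\end{proof}

\part{}

In this part, $\varphi$ is an $\Lsub$-formula. We first show how to put models together, and then how to take them apart.

\section{Representations over compact sets of reals}

\subsection{Segments and profiles}

A \emph{labelling} of a linear order $X$ gives a type $\lambda[a,b]$ to each interval $[a,b]$. The \emph{content} $T(K)$ of a convex set $K\sub X$ is the union of the labels of the intervals contained in $K$. As every type contains $\top$, we have $T(K)=\emptyset$ iff $K=\emptyset$. The labelling is \emph{coherent} if
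\[
\lambda[a,b]\mbox{ fits }\big(T((a,b)),\;T([a,b))\cup T((a,b])\big)\quad\mbox{whenever }a\leq b.
\]
Any model gives a coherent labelling, by taking the formulas of $\Phi$ true at each interval. Conversely, induction on formulas shows that every coherent labelling arises in this way. So $\varphi$ is satisfiable over $X$ iff $X$ has a coherent labelling with $\varphi\in T(X)$. Coherence is preserved by restricting to a convex subset and by reversing the order.

\begin{definition}
A \emph{segment} is a coherently labelled linear order $X$ with least and greatest elements, which may be equal. For $k\geq1$, it is a \emph{$k$-segment} if it has a downward closed subset $\{a_0<\cdots<a_{k-1}\}$ of size $k$. Its \emph{$k$-profile} is then the decreasing sequence
\[
\big(T(X\setminus\{a_0,\ldots,a_{i-1}\}):0\leq i\leq k\big).
\]
A linear order, or a segment, is \emph{real} if it is order-isomorphic to a non-empty compact subset of $\R$.
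\end{definition}

Every segment is a 1-segment, and every finite segment is real.

\subsection{Dissection}

We need dissection only for the real line, where it can be done explicitly.

\begin{lemma}\label{lem:dissect}
For each $q$ in the real unit interval $[0,1]$, let $Z_q$ be a real linear order, with just one point if $q$ is irrational. Then the ordered sum $\sum_{q\in[0,1]}Z_q$ is real.
\end{lemma}

\begin{proof}
Choose numbers $\varepsilon_q\geq0$ with finite sum $\varepsilon$, such that $\varepsilon_q>0$ iff $|Z_q|>1$. The closed intervals
\[
C_q=\Big[q+\sum_{r<q}\varepsilon_r,\;q+\sum_{r\leq q}\varepsilon_r\Big]
\]
partition $[0,1+\varepsilon]$, and are ordered in the same way as their indices. Put in each $C_q$ a compact copy of $Z_q$ containing the end points of $C_q$. What remains of $C_q$ is open in $\R$, so the union of the copies is compact.
\end{proof}

We will colour $[0,1]$ so that each colour is taken by a dense set of rationals. Then between any two summands there are summands of every colour. This plays the role of the common boundary in Tarski's lemma.

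\subsection{Plans}

\begin{definition}\label{def:plan}
Let $k,l\geq1$. A \emph{plan of size $(k,l)$} consists of an array $G$ of that size, decreasing sequences $P'=(P'_0,\ldots,P'_k)$ and $Q'=(Q'_0,\ldots,Q'_l)$ of subsets of $\Phi$, and sets $S_1,\ldots,S_h\sub\Phi$, where $0\leq h\leq m$. Writing
\[
P_i=G(i,l),\qquad Q_j=G(k,j),\qquad S=G(k,l),
\]
we require the following.
\begin{enumerate}
\item[P1.] Every cell of $G$ is correct.
\item[P2.] $P'_k\sub S$. For each $i<k$, we have $\Theta(P_{i+1},P_i)\neq\emptyset$ and $P_i=P_{i+1}\cup P'_i\cup R(P_{i+1},P_i)$.
\item[P3.] $Q'_l\sub S$. For each $j<l$, we have $\Theta(Q_{j+1},Q_j)\neq\emptyset$ and $Q_j=Q_{j+1}\cup Q'_j\cup R(Q_{j+1},Q_j)$.
\item[P4.] $\Theta(S,S)\neq\emptyset$, and $S=R(S,S)\cup S_1\cup\cdots\cup S_h$.
\item[P5.] Some type contained in $S$ fits $(\emptyset,\emptyset)$.
\end{enumerate}
\end{definition}

The entry $G(i,j)$ is the intended content of an order after its first $i$ and last $j$ points are removed.

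\begin{proposition}\label{prop:rep}
Take a plan as in definition~\ref{def:plan}. Suppose that $P'$ is the $k$-profile of a real $k$-segment $A$, that $Q'$ is the $l$-profile of a real $l$-segment $B$, and that each $S_e$ is the content of a real segment $Y_e$. Then $(G(i,0):i\leq k)$ is the $k$-profile of a real $k$-segment.
\end{proposition}

\begin{proof}
Colour $[0,1]$ with $1,\ldots,2^m$, so that each colour is taken by a dense set of rationals. Let $Z_0$ be $A$, and let $Z_1$ be the reverse of $B$. For rational $q\in(0,1)$ of colour $e\leq h$, let $Z_q$ be a copy of $Y_e$. For every other $q$, let $Z_q$ be a single point labelled by the type in P5. Then $Z=\sum_qZ_q$ is real, by lemma~\ref{lem:dissect}. Write $a_0<\cdots<a_{k-1}$ for its first $k$ points, and $b_0>\cdots>b_{l-1}$ for its last $l$ points.

Call a convex set $K\sub Z$ \emph{wide} if it meets at least two summands. It then contains whole summands with rational indices of every colour. Its \emph{position} is $(i,j)$, where $i$ is the number of points among $a_0,\ldots,a_{k-1}$ that it omits, and $j$ is the number among $b_0,\ldots,b_{l-1}$. If $i<k$, then $K\cap A=A\setminus\{a_0,\ldots,a_{i-1}\}$ and $\min K=a_i$. If $K$ has a least point, then removing it leaves a wide set of position $(\min(i+1,k),j)$. The corresponding statements hold at the right-hand end.

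Intervals lying in a single summand keep their labels. Let $[x,y]$ be a wide interval of position $(i,j)$, with $x\in Z_q$ and $y\in Z_r$. We label it by:
\begin{itemize}
\item a type $t$ satisfying \eqref{e:correct}, if $i<k$ and $j<l$;
\item a type from $\Theta(P_{i+1},P_i)$, according to the colour of $r$, if $i<k$ and $j=l$;
\item a type from $\Theta(Q_{j+1},Q_j)$, according to the colour of $q$, if $i=k$ and $j<l$;
\item a type from $\Theta(S,S)$, according to the colour of $q$, if $i=k$ and $j=l$.
\end{itemize}
In each case, the label is contained in $G(i,j)$.

\claim If $K$ is wide and has position $(i,j)$, then $T(K)=G(i,j)$.

\pfclaim A wide interval inside $K$ has position $(i',j')$ with $i'\geq i$ and $j'\geq j$. Any other interval inside $K$ has its label contained in $P'_i$, $Q'_j$ or $S$. Hence $T(K)\sub G(i,j)$.

We prove the converse by downward induction on $i+j$. Suppose that $(i,j)=(k,l)$. Then $K$ contains a copy of each $Y_e$, and intervals with every label in $\Theta(S,S)$. So $T(K)\supseteq S$ by P4.

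Suppose that $i<k$ and $j=l$. Inductively, $T(K)\supseteq T(K\setminus\{a_i\})\supseteq P_{i+1}$. Also $T(K\cap A)=P'_i$, and the intervals $[a_i,y]\sub K$ take every label in $\Theta(P_{i+1},P_i)$. So $T(K)\supseteq P_i$ by P2. The case $i=k$, $j<l$ is symmetrical.

Finally, if $i<k$ and $j<l$, then $K=[a_i,b_j]$. Apply \eqref{e:correct}, and the inductive hypothesis for $(a_i,b_j]$ and $[a_i,b_j)$. This proves the claim.

\medskip

Let $[x,y]$ be wide, of position $(i,j)$, and put $i'=\min(i+1,k)$ and $j'=\min(j+1,l)$. By the claim, coherence requires its label to fit $(G(i',j'),\,G(i',j)\cup G(i,j'))$. In all four cases it does. Coherence at the other intervals is inherited from the summands. So $Z$ is a real $k$-segment, and the claim gives its profile.
\end{proof}

\section{Decomposing a segment}

\subsection{Stable pairs}

Put $N=(m+2)^{m+1}$. Given an antitone map $g:\omega\times\omega\to\wp(\Phi)$, call a pair $(k,l)$ \emph{stable} if
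\[
g(k,j)=g(k+1,j)\mbox{ for all }j\leq l+1,\quad\mbox{and}\quad
g(i,l)=g(i,l+1)\mbox{ for all }i\leq k+1.
\]
In that case, $g(k+1,l+1)=g(k,l)$.

\begin{lemma}\label{lem:stable}
For each $k\geq1$, there is a stable pair $(k',l)$ with $k\leq k'\leq Nk$ and $k\leq l\leq Nk$.
\end{lemma}

\begin{proof}
Consider the sets $g(s,s)$ for $s=(m+2)^ek$, where $0\leq e\leq m+1$. They form a decreasing sequence of $m+2$ subsets of $\Phi$, so two consecutive ones are equal. Thus there is $s\geq k$ such that $s'=(m+2)s\leq Nk$ and $g$ is constant on $\{s,\ldots,s'\}^2$.

The number $\sum_{j<s}|g(i,j)|$ is at most $ms$, and does not increase with $i$. As $s'-s>ms$, it takes the same value at $k'$ and $k'+1$ for some $k'$ with $s\leq k'<s'$. So $g(k',j)=g(k'+1,j)$ for all $j<s$, and hence for all $j\leq s'$. Choose $l$ in the same way with the coordinates exchanged.
\end{proof}

\subsection{Extracting a plan}

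Let $X$ be a segment. Put $U_0=V_0=X$. Obtain $U_{i+1}$ from $U_i$ by removing its least element, if it has one, and put $U_{i+1}=U_i$ otherwise. Obtain $V_{j+1}$ from $V_j$ in the same way, using greatest elements. Whichever case applies,
\begin{equation}\label{e:room}
\begin{array}{l}
\mbox{every point of $U_{i+1}$ lies strictly above some point of $U_i$, and}\\
\mbox{every point of $V_{j+1}$ lies strictly below some point of $V_j$.}
\end{array}
\end{equation}
Define the antitone map $g_X(i,j)=T(U_i\cap V_j)$. If $X$ is a $k$-segment, its \emph{rank} and \emph{weight} are
\[
r_k(X)=|g_X(k,0)|+|g_X(k,1)|,\qquad\qquad w_k(X)=\sum_{i\leq k}|g_X(i,1)|.
\]
Note that $r_k(X)\leq2m$.

\begin{proposition}\label{prop:decomp}
Let $X$ be a $k$-segment with more than $2Nk$ points. Then there is a plan of size $(k',l)$, with $k\leq k'\leq Nk$ and $l\leq Nk$, such that $(G(i,0):i\leq k)$ is the $k$-profile of $X$, and:
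\begin{enumerate}
\item $P'$ is the $k'$-profile of a $k'$-segment $A$, where either $r_{k'}(A)<r_k(X)$, or else $k'=k$, $r_k(A)=r_k(X)$ and $w_k(A)<w_k(X)$;
\item $Q'$ is the $l$-profile of an $l$-segment $B$ with $r_l(B)<r_k(X)$;
\item each $S_e$ is the content of a segment $Y_e$ with $r_1(Y_e)<r_k(X)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $g=g_X$, and take a stable pair $(k',l)$ from lemma~\ref{lem:stable}. We make two adjustments to it.

First, if $U_{k'-1}$ has no least element, then $U_{k'-1}=U_{k'}$, so $(k'-1,l)$ is also stable. The same goes for $l$. Now $U_0,\ldots,U_{k-1}$ do have least elements, and $V_0$ has a greatest. So by lowering $k'$ and $l$, while keeping $k'\geq k$ and $l\geq1$, we can arrange that $a_i=\min U_i$ and $b_j=\max V_j$ exist for all $i<k'$ and $j<l$. Put $S=g(k',l)$.

Second, if $S=g(k,0)$, then $g(i,j)=S$ whenever $k\leq i\leq k'+1$ and $j\leq l+1$. In that case $(k,l)$ is stable, and we replace $k'$ by $k$. This does not change $S$. Since $S\sub g(k,1)\sub g(k,0)$, we now have
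\begin{equation}\label{e:rank}
2|S|\leq r_k(X),\quad\mbox{and if equality holds then }S=g(k,0)\mbox{ and }k'=k.
\end{equation}

The set $C=U_{k'}\cap V_l$ omits at most $2Nk$ points of $X$, so it is non-empty. It has content $S$, and lies above the $a_i$ and below the $b_j$. Let $G$ be the restriction of $g$ to an array of size $(k',l)$, and define $P_i,Q_j$ as in definition~\ref{def:plan}. For $i<k'$ and $j<l$ we have $U_i\cap V_j=[a_i,b_j]$, and the label of this interval shows that the cell $(i,j)$ is correct. This is P1. The label of any one-point interval in $C$ gives P5.

\paragraph{The middle.}
By stability, $S$ is the content of $U_{k'+1}\cap V_{l+1}$. Being finite and non-empty, it is the content of some interval inside this set. By \eqref{e:room}, there is therefore an interval $[c,d]\sub C$ with $T((c,d))=S$. The label of any such interval lies in $\Theta(S,S)$, so this set is non-empty.

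For each $\psi\in S\setminus R(S,S)$, choose an interval $Y=[c,d]\sub C$ whose label contains $\psi$. By what we have just said, $T((c,d))\subsetneq S$. So $r_1(Y)<2|S|\leq r_k(X)$. Let $Y_1,\ldots,Y_h$ be the chosen intervals, and $S_1,\ldots,S_h$ their contents. Then P4 and part~3 hold.

\paragraph{The left-hand end.}
Call a point $y\in V_l$ \emph{late} if
\[
T(\{x\in U_i:x<y\})=P_i\quad\mbox{for every }i\leq k'.
\]
By stability, $P_i=T(U_i\cap V_{l+1})$ for each $i\leq k'$. Finitely many intervals inside $V_{l+1}$ witness all these equalities, so by \eqref{e:room} a late point exists. Since $P_{k'}=S\neq\emptyset$, every late point lies in $C$. If $y$ is late and $i<k'$, then $T((a_i,y))=P_{i+1}$ and $T([a_i,y))=T([a_i,y])=P_i$. Hence
\begin{equation}\label{e:late}
\lambda[a_i,y]\in\Theta(P_{i+1},P_i),
\end{equation}
and in particular this set is non-empty.

Let $i<k'$ and $\psi\in P_i\setminus(P_{i+1}\cup R(P_{i+1},P_i))$. Then $\psi$ is in the label of some interval inside $U_i\cap V_l$, and this interval is not contained in $U_{i+1}$. So it has the form $[a_i,y]$, and by \eqref{e:late}, $y$ is not late. Choose one such $y$ for each such pair $i,\psi$. Let $d$ be the greatest of $a_{k'-1}$ and the chosen points. Then $d$ is not late.

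Let $A=[a_0,d]$, and let $P'$ be its $k'$-profile. As $A\sub V_l$, we have $P'_i\sub P_i$ for each $i\leq k'$. With the choice of $d$, this gives P2. Also, $r_{k'}(A)\leq2|S|\leq r_k(X)$. If $r_{k'}(A)=r_k(X)$, then $k'=k$ by \eqref{e:rank}. Moreover,
\[
g_A(i,1)=T(\{x\in U_i:x<d\})\sub P_i\sub g(i,1)\quad\mbox{for each }i\leq k'.
\]
Since $d$ is not late, the first inclusion is strict for some $i$. So $w_{k'}(A)<w_{k'}(X)$. This proves part~1.

\paragraph{The right-hand end.}
The mirror image of this construction gives an interval ending at $b_0$. Let $B$ be its reverse, and $Q'$ the $l$-profile of $B$. Then P3 holds, and $r_l(B)\leq2|S|$. If $2|S|<r_k(X)$, part~2 follows. Otherwise, \eqref{e:rank} gives $Q_0=\cdots=Q_l=S$. In that case no points are chosen, and $B$ consists of $b_0,\ldots,b_{l-1}$ alone. So $r_l(B)=0<2|S|=r_k(X)$, and again part~2 holds.
\end{proof}

\section{Complexity and completeness}

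\begin{theorem}\label{thm:sub}
Satisfiability of $\Lsub$-formulas over the class of all linear orders is \PS-complete, and so is its restriction to either modality. Every satisfiable $\Lsub$-formula is satisfiable over a compact subset of $\R$.
\end{theorem}

\begin{proof}
Hardness is lemma~\ref{lem:hard}. Put $M=N^{2m+1}$. We define a non-deterministic procedure $\Test(P,b)$, whose inputs are a decreasing sequence $P=(P_0,\ldots,P_k)$ of subsets of $\Phi$, with $1\leq k\leq M$, and a number $b\leq2m$. It takes one of two options.
\begin{enumerate}
\item Guess a segment with at most $2M$ points, and accept if $P$ is its $k$-profile.
\item If $b>0$, guess a plan of size $(k',l)$, with $k\leq k'\leq M$ and $l\leq M$, such that $(G(i,0):i\leq k)=P$. Call $\Test(Q',b-1)$. For each $e\leq h$, guess $S'_e\sub S_e$ and call $\Test((S_e,S'_e),b-1)$. If all these calls accept, discard everything except $P'$ and $b$, and continue as $\Test(P',b)$.
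\end{enumerate}
If $\Test(P,b)$ has an accepting run, then $P$ is the $k$-profile of a real $k$-segment. This follows from proposition~\ref{prop:rep} by induction on the length of the run.

\claim Let $X$ be a $k$-segment with $k$-profile $P$. If $k\leq N^{2m-r_k(X)}$ and $r_k(X)\leq b\leq2m$, then $\Test(P,b)$ has an accepting run.

\pfclaim We use induction on the pair $(r_k(X),w_k(X))$, ordered lexicographically. Note that $Nk\leq M$. If $X$ has at most $2Nk$ points, take the first option. Otherwise take the second, with the plan from proposition~\ref{prop:decomp}. By part~2 of that proposition, $b>0$.

Each of $B,Y_1,\ldots,Y_h$ has smaller rank than $X$, and the corresponding index, $l$ or $1$, is at most $Nk\leq N^{2m-(r_k(X)-1)}$. So the inductive hypothesis applies to these segments, with $b-1$ in place of $b$. If $A$ has smaller rank, the hypothesis applies to it for the same reason. If not, it has the same index and rank as $X$, and smaller weight, so again the hypothesis applies. This proves the claim.

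\medskip

If $\varphi$ is true at an interval in some model, that interval is a 1-segment whose content contains $\varphi$. So $\varphi$ is satisfiable iff $\Test((P_0,P_1),2m)$ has an accepting run for some $P_0\supseteq P_1$ with $\varphi\in P_0$. In that case, it is satisfiable over a real order.

It remains to bound the space used. The number $M$ has $O(m^2\log m)$ binary digits. A decreasing sequence of at most $2M+1$ subsets of $\Phi$ can be stored in polynomial space: record its length and, for each $\psi\in\Phi$, the number of terms containing $\psi$.

In the second option, we guess the decreasing sequences $(G(i,j):i\leq k')$ for $j=0,\ldots,l$ in turn. We keep two at a time, and check antitonicity and P1 cell by cell, guessing the types. Meanwhile we record the decreasing sequence $(G(k',j):j\leq l)$. Conditions P2--P5 can then be checked term by term, running through all types to compute each set $R(O,P)$.

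The first option is similar. Let the points be $0,\ldots,n-1$, where $k\leq n\leq2M$. For $y=0,\ldots,n-1$ in turn, guess a decreasing sequence $(H_y(x):x\leq n)$, with $H_y(x)=\emptyset$ for $x>y$. Take $H_{-1}$ to be constantly $\emptyset$. For each $x\leq y$, check that some type $t$ fits $(H_{y-1}(x+1),\,H_{y-1}(x)\cup H_y(x+1))$ and satisfies $H_y(x)=t\cup H_{y-1}(x)\cup H_y(x+1)$. By induction on $y-x$, the guesses pass these checks iff $H_y(x)=T([x,y])$ throughout for some coherent labelling. Its profile is read from $H_{n-1}$.

Calls are nested to depth at most $2m$, since continuing as $\Test(P',b)$ reuses the current space. So the procedure runs in non-deterministic polynomial space, and Savitch's theorem \cite{Sav70} completes the proof.
\end{proof}

\begin{corollary}\label{cor:single}
There is a compact set $X\sub\R$ such that the $\Lsub$-formulas satisfiable over $X$ are exactly the satisfiable ones.
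\end{corollary}

\begin{proof}
Up to renaming atoms, there are countably many satisfiable formulas. Place a compact set over which the $n$th one is satisfiable inside $[2^{-2n-1},2^{-2n}]$. Let $X$ be the union of these sets with $\{0\}$. This works because truth at an interval depends only on its sub-intervals.
\end{proof}

\part{}

In this part, $\varphi$ is an $\Lsup$-formula. Any two intervals have a common super-interval, so the pieces of a dissection can no longer be kept wholly apart. We deal with this by working with rectangles and recording what is visible from their sides.

\section{Planes}

\subsection{From intervals to products}\label{ss:planes}

A \emph{plane} is a product $X\times Y$ of two non-empty linear orders, with a type $\lambda(x,y)$ at each point. For upward closed sets $U\sub X$ and $V\sub Y$, let $T(U,V)$ be the union of the labels of the points of $U\times V$. Write $x\up=\{x':x'\geq x\}$ and $x\Up=\{x':x'>x\}$. The plane is \emph{coherent} if
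\[
\lambda(x,y)\mbox{ fits }\big(T(x\Up,y\Up),\;T(x\Up,y\up)\cup T(x\up,y\Up)\big)\quad\mbox{for all }x,y.
\]
For $F\sub\Phi$, it is \emph{$F$-coherent} if this holds with each $T(U,V)$ replaced by $F\cup T(U,V)$.

The intervals containing a given interval $[a,b]$ form the product of $\{c:c\leq a\}$, in reverse order, with $\{d:d\geq b\}$. Conversely, take a point $(x,y)$ of a plane, and form the order consisting of the reverse of $x\up$ followed by $y\up$. The intervals containing $[x,y]$ in this order form a copy of $x\up\times y\up$, and none of them is a single point. So, by induction on formulas, \emph{$\varphi$ is satisfiable iff there is a coherent plane with $\varphi\in T(X,Y)$.}

\subsection{Removing descending sequences of neighbours}

As usual, $\omega^*$ is the order type of the negative integers.

\begin{lemma}\label{lem:tails}
If $\varphi$ is satisfiable, there is a coherent plane with $\varphi\in T(X,Y)$ in which neither $X$ nor $Y$ has a convex subset of type $\omega^*$.
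\end{lemma}

\begin{proof}
Coherence is a first-order property of two-sorted structures with a binary relation for each member of $\Phi$. So we can begin with an $\aleph_1$-saturated coherent plane in which $\varphi$ occurs.

Call two points of $X$ \emph{close} if finitely many points lie between them. This is an equivalence relation with countable convex classes. For $\psi\in\Phi$ and $z\in X$, put
\[
Y_\psi(z)=\{y\in Y:\psi\in T(z\up,y\up)\}.
\]
This set is downward closed, and it can only grow as $z$ decreases. Let $Z$ be a class with no least element. Call $z\in Z$ \emph{safe} if for each $\psi\in\Phi$, as $u$ descends from $z$ through $Z$, the set $Y_\psi(u)$ either never changes or changes infinitely often. All sufficiently small $z\in Z$ are safe. A \emph{tail} of $Z$ is a set $\{u\in Z:u<z\}$, where $z$ is safe. We define tails in $Y$ symmetrically.

\claim Let finitely many tails be given, and let $x\in X$ and $y\in Y$ lie outside them. Suppose that $\psi\in\lambda(x',y')$, where $x'\geq x$ and $y'\geq y$. Then there are $x''\geq x$ and $y''\geq y$ outside the tails with $\psi\in\lambda(x'',y'')$, and such that $x''>x$ if $x'>x$, and $y''>y$ if $y'>y$.

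\pfclaim If neither $x'$ nor $y'$ is in one of the tails, we are done. By symmetry, suppose that $x'$ lies in the tail below the safe point $z$. Then $x$ lies below the whole of this tail. We have $y'\in Y_\psi(x')$.

If $Y_\psi(x')=Y_\psi(z)$, we can replace $(x',y')$ by a point of $z\up\times y'\up$ whose label contains $\psi$, and start again. Such a step, or its mirror image, lowers neither coordinate and moves one of them past a tail. So it can be taken only finitely often.

Otherwise, there are infinitely many $u<x'$ in the tail with $Y_\psi(u)\neq Y_\psi(u^+)$, where $u^+$ is the immediate successor of $u$. For each of them, there is $v\in Y_\psi(u)\setminus Y_\psi(u^+)$ with $\psi\in\lambda(u,v)$. These $v$ are pairwise distinct and greater than $y'$. So $\psi$ occurs at infinitely many points of $x\Up\times y\Up$, no two of which share a coordinate. The tails contain only countably many points. By saturation, $\psi$ occurs at a point of $x\Up\times y\Up$ with neither coordinate in the tails. This proves the claim.

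\medskip

We now select countable sets $X'\sub X$ and $Y'\sub Y$ in $\omega$ steps, starting with the coordinates of a point at which $\varphi$ occurs. The first time we select a point from a class with no least element, we forbid a tail of that class lying below the point. Forbidden points are never selected. We schedule the steps so that all tasks of the following two kinds are carried out.
\begin{enumerate}
\item For selected $x,y$, for $U\in\{x\up,x\Up\}$ and $V\in\{y\up,y\Up\}$, and for $\psi\in T(U,V)$, select the coordinates of a point of $U\times V$ whose label contains $\psi$. The claim allows this.
\item Between two selected points of the same order that are not close, select a third. This is possible because, by saturation, uncountably many points lie between them.
\end{enumerate}
The first kind of task makes $X'\times Y'$ coherent. By the second, neighbouring points of $X'$ are close. So a convex subset of $X'$ of type $\omega^*$ would lie in a single class and have no lower bound there. It would then meet a forbidden tail, which is impossible. The same applies to $Y'$.
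\end{proof}

\section{Sketches and their representations}

A sketch is a finite description of a plane. Its solid columns and rows stand for single points of $X$ and $Y$, and its soft ones stand for dense sums.

\begin{definition}\label{def:sketch}
Let $G$ be an array of size $(p,q)$, where $p,q\geq0$, and let each \emph{column} $i<p$ and each \emph{row} $j<q$ be marked as \emph{solid} or \emph{soft}. The \emph{content} of $G$ is $G(0,0)$, and its \emph{rim} consists of the entries with $i=p$ or $j=q$.

The class of \emph{sketches} is the least class containing every such marked array whose cells $(i,j)$ all satisfy the following conditions. We write $S=G(i,j)$ and $E=G(i+1,j)\cup G(i,j+1)$.
\begin{enumerate}
\item[S1.] If $i$ and $j$ are solid, the cell is correct.
\item[S2.] If exactly one of them is solid, then $\Theta(O,S)\neq\emptyset$ and $S=E\cup R(O,S)$. Here $O=G(i+1,j)$ if $i$ is solid, and $O=G(i,j+1)$ if $j$ is solid.
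\item[S3.] If both are soft, there is $F\sub\Phi$ such that $\Theta(F,F)$ and $\Theta(S,S)$ are non-empty,
\[
F=E\cup R(F,F),\quad\mbox{and}\quad S=F\cup R(S,S)\cup S_1\cup\cdots\cup S_h.
\]
Here $h\geq0$, and each $S_e$ is the content of a sketch whose rim entries are all equal to $F$. We call these the \emph{auxiliary sketches} of the cell.
\end{enumerate}
\end{definition}

Each sketch has a finite derivation from these rules, and derivations can be checked effectively. So the sketches can be enumerated, uniformly in $\varphi$.

\begin{proposition}\label{prop:sketch rep}
Let $G$ be a sketch of size $(p,q)$, with $p,q\geq1$, whose rim entries are all equal to $F_0$. Then there is an $F_0$-coherent plane with $F_0\cup T(X,Y)=G(0,0)$.
\end{proposition}

\begin{proof}
We use induction on the derivation. Auxiliary sketches with no rows or no columns contribute nothing to S3, and we discard them. Number the others $1,\ldots,h$, counting each separately for each cell that uses it. Let $X_e\times Y_e$ be the plane given inductively for the $e$th one. Use colours $1,\ldots,h+2^m$, and let $X_e,Y_e$ be one-point orders for $e>h$. Take a colouring $\chi$ of $\Q$ in which every colour is dense.

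Let $X^*$ be the sum of the orders $X_{\chi(s)}$ for $s\in\Q$, in increasing order of $s$. Let $Y^*$ be the sum of the $Y_{\chi(s)}$ in \emph{decreasing} order of $s$. A point of the $s$th summand has \emph{index} $s$ and \emph{colour} $\chi(s)$. Form $X$ by replacing each solid column of $G$ by a point and each soft column by a copy of $X^*$. Form $Y$ from the rows in the same way, using $Y^*$. Every point $(x,y)$ now lies in a cell $(i,j)$. In the notation of definition~\ref{def:sketch}, we label it as follows.

In case S1, use a type satisfying \eqref{e:correct}. In case S2, use a type from $\Theta(O,S)$, according to the colour of the soft coordinate. In case S3, let $x,y$ have indices $s,s'$.
\begin{itemize}
\item If $s<s'$, call the point \emph{lower}, and use a type from $\Theta(S,S)$ according to $\chi(s)$.
\item If $s=s'$ and $\chi(s)$ is the number of an auxiliary sketch of this cell, use the label from $X_{\chi(s)}\times Y_{\chi(s)}$. Call this copy of $X_{\chi(s)}\times Y_{\chi(s)}$ a \emph{piece}.
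\item Otherwise, call the point \emph{upper}, and use a type from $\Theta(F,F)$ according to $\chi(s)$.
\end{itemize}
Write $T_0(U,V)=F_0\cup T(U,V)$.

\claim Let $U\sub X$ and $V\sub Y$ be upward closed. Let $i$ be the first column that $U$ meets, or $p$ if $U=\emptyset$, and define $j$ similarly from $V$. Then $T_0(U,V)=G(i,j)$, with one exception. If $(i,j)$ is a cell of kind S3 and $U\times V$ contains none of its lower points, then $T_0(U,V)$ is the union of $F$ with the labels of the points of $U\times V$ lying in pieces of that cell.

\pfclaim This is clear if $i=p$ or $j=q$. Otherwise we use downward induction on $i+j$. Delete column $i$ from $U$. The exception cannot apply to the resulting pair, because a whole soft column and a non-empty part of a soft row always contain the coordinates of a lower point. The same holds if we delete row $j$ from $V$. So the points of $U\times V$ outside the cell $(i,j)$ contribute exactly $E$, once $F_0$ is added.

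Cases S1 and S2 follow, since an upward closed set that meets a soft row or column contains points of every colour in it. In case S3, $U\times V$ contains upper points with every label in $\Theta(F,F)$. With $E$, these contribute $F$. If it also contains a lower point, with indices $s<s'$, then it contains the summands with indices strictly between $s$ and $s'$, in both coordinates. So it contains every label in $\Theta(S,S)$, and a whole piece for each auxiliary sketch of the cell. The total is then $S$. This proves the claim.

\medskip

We check $F_0$-coherence at $(x,y)$. In cases S1 and S2, it follows from the claim. Here we use that soft rows and columns have no last point, and the exception does not arise, for the reason just given. If $(x,y)$ is lower, then $x\Up\times y\Up$ contains a lower point of the same cell, so all the relevant values of $T_0$ are $S$. If it is upper, then so is every point of $x\up\times y\up$ in that cell, and the values are all $F$. If it lies in a piece, every point of $x\up\times y\up$ in that cell is upper or in the same piece. What is required is then just the $F$-coherence of the piece. Finally, the claim gives $T_0(X,Y)=G(0,0)$.
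\end{proof}

\section{Sketching a plane}

Until theorem~\ref{thm:sup}, we fix a coherent plane $X\times Y$ in which neither order has a convex subset of type $\omega^*$.

\subsection{Boxes}

Call a convex set \emph{endless} if it is non-empty and has no greatest element. By our assumption, we can remove the greatest element of a convex set only finitely many times in succession. What is left is empty or endless. An \emph{admissible partition} of a convex set is a partition into finitely many convex \emph{parts}, each a singleton or endless. So every finite partition into convex sets has an admissible refinement.

A \emph{box} is given by upward closed sets $U'\sub U\sub X$ and $V'\sub V\sub Y$. We denote it by $I\times J$, where $I=U\setminus U'$ and $J=V\setminus V'$. We allow $I$ or $J$ to be empty, in which case its position is understood to be specified.

\begin{definition}\label{def:depict}
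A sketch $G$ of size $(p,q)$ \emph{depicts} this box \emph{along} given admissible partitions of $I$ and $J$ if the following conditions hold, together with their mirror images for rows.
\begin{enumerate}
\item[D1.] The columns are divided into consecutive \emph{words}, one for each part of $I$, in order. The word of a singleton is one solid column. The word of an endless part ends in a soft column.
\item[D2.] If $i$ is in the word of a part, and $x$ is any point of that part, then $G(i,0)=T(x\up,V)$ and $G(i,q)=T(x\up,V')$. Also, $G(p,0)=T(U',V)$ and $G(p,q)=T(U',V')$.
\end{enumerate}
The box is \emph{good} if some sketch depicts it along some admissible partitions.
\end{definition}

By D2, such a sketch has content $T(U,V)$.

\begin{lemma}\label{lem:strip}
If $I$ or $J$ is finite, then $I\times J$ is good.
\end{lemma}

\begin{proof}
Let $J=\{y_0<\cdots<y_{q-1}\}$, say. Put $V_j=y_j\up$ for $j<q$, and $V_q=V'$. Each map $x\mapsto T(x\up,V_j)$ is antitone with finitely many values. So there is an admissible partition $I_0<\cdots<I_{p-1}$ of $I$ on whose parts all these maps are constant. Take one column for each part, soft iff the part is endless, and make all rows solid. Put $G(i,j)=T(x\up,V_j)$ for $x\in I_i$, and $G(p,j)=T(U',V_j)$.

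For each cell, $G(i,j)$ is the union of $G(i+1,j)$, $G(i,j+1)$ and the labels $\lambda(x,y_j)$ for $x\in I_i$. If $I_i=\{x\}$, the label shows that the cell is correct. If $I_i$ is endless, then $T(x\Up,V_{j'})=G(i,j')$ for all $x\in I_i$ and $j'\leq q$. So these labels lie in $\Theta(G(i,j+1),G(i,j))$, and S2 holds.
\end{proof}

\subsection{Gluing}

Let $i$ be a soft column of a sketch. Insert a new column, solid or soft, immediately before it, with the same entries $G(i,0),\ldots,G(i,q)$. The result is again a sketch. Indeed, the conditions on the old cells are unchanged. In a new cell we have $E=S$, and the types needed exist because of the condition on the cell $(i,j)$. In case S3 we take $F=S$ and no auxiliary sketches. By repeating this, we can \emph{insert any word before a soft column.} The same goes for rows.

\begin{lemma}\label{lem:refine}
If a box can be depicted along some admissible partitions, then it can be depicted along any admissible refinements of them.
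\end{lemma}

\begin{proof}
It is enough to split an endless part into an initial part, which is a singleton or endless, and an endless remainder. To split off a singleton, detach the first column of the word if it is solid. If it is soft, insert a solid column before it and detach that. To split off an endless part, insert a soft column before the first soft column of the word, and divide the word between these two. Both D1 and D2 are preserved.
\end{proof}

\begin{lemma}\label{lem:glue}
If a box is divided into two good boxes, by cutting either $I$ or $J$ into two convex sets, then it is good.
\end{lemma}

\begin{proof}
Suppose that $J$ is cut. By lemma~\ref{lem:refine}, we can depict the two boxes along the same partition of $I$. We next make their patterns of solid and soft columns agree.

Write $\mathsf a$ for `solid' and $\mathsf s$ for `soft'. The two words for an endless part have the forms $\mathsf a^iu$ and $\mathsf a^{i'}v$, where $u$ and $v$ each begin and end with $\mathsf s$. Suppose that $i\leq i'$, and write $u=u_0\mathsf s$. In the first word, insert $\mathsf a^{i'-i}v$ before the first soft column. In the second, insert $\mathsf su_0$ before the last soft column. Both become $\mathsf a^{i'}vu$.

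Do this for each endless part. By D2, the two arrays then agree along their common side, and we join them by identifying these entries. Every cell of the result is a cell of one of the two sketches. So it is a sketch, and it depicts the whole box.
\end{proof}

\subsection{Main proposition}

\begin{proposition}\label{prop:good}
Every box is good.
\end{proposition}

\begin{proof}
Empty boxes are good by lemma~\ref{lem:strip}. Call $T(x\up,y\up)$ the \emph{value} of $(x,y)$. This is antitone in $(x,y)$, and $I\times J$ is a lattice. So on a non-empty box there is a greatest value $S$ and a least value $F$. We use induction on $|S\setminus F|$, applying lemmas~\ref{lem:strip} and~\ref{lem:glue} without further mention. By removing finitely many points from the ends of $I$ and $J$, we can assume that both are endless.

Call a point of the box \emph{near} if its value is $S$, and \emph{far} if its value is $F$. Within the box, the near points are downward closed and the far points are upward closed. By the inductive hypothesis,
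\begin{equation}\label{e:ih}
\mbox{every sub-box with no near point, or with no far point, is good.}
\end{equation}
(If $S=F$, such a sub-box is empty.) Let $I_S$ and $I_F$ be the projections to $I$ of the near and the far points, respectively. Obtain $I_1$ from $I_S$ by removing greatest elements for as long as possible, and put $I_2=I\setminus I_1$. Define $J_S,J_F,J_1,J_2$ likewise. Since $I_2\cap I_S$ and $J_2\cap J_S$ are finite,
\begin{equation}\label{e:ends}
\mbox{every sub-box of $I_2\times J$, or of $I\times J_2$, is good.}
\end{equation}

We can make three further assumptions.
\begin{enumerate}
\item[A1.] $I_1$ meets $I_F$, and $J_1$ meets $J_F$. If the first fails, for instance, then $I_1\times J$ is good by \eqref{e:ih} and $I_2\times J$ is good by \eqref{e:ends}.
\item[A2.] $I_F\times J_F$ contains a near point $(x_0,y_0)$. Otherwise \eqref{e:ih} applies to each of $I_F\times J_F$, $I_F\times(J\setminus J_F)$ and $(I\setminus I_F)\times J$.
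\item[A3.] Some near point is strictly above another point of the box in both coordinates. Otherwise, removing the least elements of $I$ and $J$, where they exist, leaves a box with no near point.
\end{enumerate}
The label of the lower of the two points in A3 lies in $\Theta(S,S)$. As $I$ and $J$ are endless, the label of every far point lies in $\Theta(F,F)$. So both these sets are non-empty, and
\begin{equation}\label{e:F}
F=T(x\up,V')\cup T(U',y\up)\cup R(F,F)\quad\mbox{for every far point }(x,y).
\end{equation}

\claim $S$ is the union of $F$, $R(S,S)$, and the contents of finitely many sketches whose rim entries are all equal to $F$.

\pfclaim By A2, there are far points $(x^*,y_0)$ and $(x_0,y^*)$. Let $\psi\in S\setminus(F\cup R(S,S))$. Since $(x_0,y_0)$ is near, there are $x\geq x_0$ and $y\geq y_0$ with $\psi\in\lambda(x,y)$. Since $\psi\notin F$, we have $x<x^*$ and $y<y^*$. Since $\psi\notin R(S,S)$, we have $T(x\Up,y\Up)\neq S$. So the product of the convex sets $(x,x^*)$ and $(y,y^*)$ has no near point, and therefore $[x,x^*)\times[y,y^*)$ is good.

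A sketch depicting this last box has content $T(x\up,y\up)$, which contains $\psi$ and is contained in $S$. By D2, its rim entries are values of points of $I\times J$ lying at or above $(x^*,y_0)$ or $(x_0,y^*)$. So they are all equal to $F$. This proves the claim.

\paragraph{Construction of the sketch.}
Choose an admissible partition of $I$ such that $I_1$ is a union of parts, and $T(x\up,V)$ and $T(x\up,V')$ are constant on each part. Choose one for $J$ likewise. Let $I^\circ$ and $J^\circ$ be the last parts of $I_1$ and $J_1$. They are endless, and by A1 they meet $I_F$ and $J_F$. Hence
\begin{equation}\label{e:rim}
T(x\up,V')\sub F\mbox{ for }x\in I^\circ\cup I_2,\qquad T(U',y\up)\sub F\mbox{ for }y\in J^\circ\cup J_2.
\end{equation}

By A1 again, there is $x_1\in I^\circ\cup I_2$ such that $(x_1,y)$ is far for some $y\in J_1$, and so for every $y\in J_2$. By \eqref{e:ends} and lemma~\ref{lem:refine}, there is a sketch $A$ depicting $\{x\in I:x<x_1\}\times J_2$ along partitions that refine those induced by the chosen ones. Each row of $A$ ends in the rim entry $F$. Symmetrically, choose $y_1\in J^\circ\cup J_2$ and a sketch $B$ depicting $I_2\times\{y\in J:y<y_1\}$.

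We define a marked array $G$, of size $(p,q)$ say. Its columns are those of $A$, then a new soft column $c$, then those of $B$. Its rows are those of $B$, then a new soft row $r$, then those of $A$.

Below $I^\circ$ we use the parts and words of $A$, and in $I_2$ we use those of $B$. The word of $I^\circ$ consists of all remaining columns of $A$, followed by $c$. The rows are treated symmetrically. Thus D1 holds. As $I$ and $J$ are endless, the last column and the last row are soft.

The rim of $G$ is defined as D2 dictates. For a cell $(i,j)$, put
\[
G(i,j)=\begin{cases}
S,&\mbox{if }i\leq c\mbox{ and }j\leq r,\\
\mbox{the entry of }A,&\mbox{if }i<c\mbox{ and }j>r,\\
\mbox{the entry of }B,&\mbox{if }i>c\mbox{ and }j<r,\\
F,&\mbox{if }i\geq c,\ j\geq r\mbox{ and }(i,j)\neq(c,r).
\end{cases}
\]
The entries of $A$ and $B$ off their rims lie between $F$ and $S$. The rim of $G$ is antitone and its entries are contained in $S$. It agrees with the rim of $A$ before the word of $I^\circ$, and with that of $B$ before the word of $J^\circ$. By \eqref{e:rim}, its other entries are contained in $F$. It follows that $G$ is antitone.

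To complete D2, we check the entries $G(i,0)$ for $i<p$; the entries $G(0,j)$ are symmetrical. For $i\leq c$ we have $G(i,0)=S$, and this is $T(x\up,V)$ for every $x\in I_1$. For $i>c$, the required equality is inherited from $B$, provided that $B$ has a row. If it has none, then $y_1=\min J$, and $T(x\up,V)=F=G(i,0)$ for every $x\in I_2$.

\paragraph{Checking the cells.}
There are four cases.
\begin{enumerate}
\item Consider a cell coming from $A$. In the rows of $A$, the entries of column $c$ are $F$, and so agree with the rim of $A$. Hence only cells in the last row can be affected, through the replacement of one subset of $F$ by another in the rim. That row is soft. So the condition on such a cell $(i,j)$ involves the changed entries only through $E=G(i+1,j)\cup G(i,j+1)$. As $G(i+1,j)\supseteq F$, the set $E$ is unchanged. Cells coming from $B$ are similar.

\item Suppose that $i\leq c$, $j\leq r$ and $(i,j)\neq(c,r)$. Then $E=S$. As $c$ and $r$ are soft, the pair that types must fit is $(S,S)$, whichever of S1--S3 applies. So it is enough that $\Theta(S,S)\neq\emptyset$.

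\item Suppose that $i\geq c$, $j\geq r$ and $(i,j)\neq(c,r)$. As the last row and column are soft, the pair that types must fit is $(F,F)$. Unless $(i,j)=(p-1,q-1)$, we have $E=F$. For that cell, take a far point $(x,y)$ with coordinates in the last parts of $I$ and $J$. Then $E=T(x\up,V')\cup T(U',y\up)$. By \eqref{e:F}, in either event $F=E\cup R(F,F)$, and the condition on the cell holds with no auxiliary sketches.

\item For $(c,r)$, the argument just given shows that $F=E\cup R(F,F)$. The claim supplies the auxiliary sketches needed for S3.
\end{enumerate}
So $G$ is a sketch that depicts $I\times J$.
\end{proof}

\subsection{Decidability}

\begin{theorem}\label{thm:sup}
Satisfiability of $\Lsup$-formulas over the class of all linear orders is decidable.
\end{theorem}

\begin{proof}
We show that $\varphi$ is satisfiable iff it belongs to the content of a sketch whose rim entries are all empty. Such a sketch must have at least one row and one column, so proposition~\ref{prop:sketch rep} yields a coherent plane in which $\varphi$ occurs. Conversely, if $\varphi$ is satisfiable, take a plane as in lemma~\ref{lem:tails}. Apply proposition~\ref{prop:good} to the box with $U=X$, $V=Y$ and $U'=V'=\emptyset$.

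It follows that the satisfiable formulas are recursively enumerable. So are the unsatisfiable ones. For, by reading atoms as binary relation symbols, we can translate $\varphi$ into a first-order sentence that is consistent with the axioms of linear order iff $\varphi$ is satisfiable. Running the two enumerations together decides the problem.
\end{proof}

\section{Conclusion}

We have shown that the logic of sub-intervals and the logic of super-intervals are each decidable when nothing is assumed about the underlying linear order. Table~\ref{table} collects the results. Each of them holds with or without one-point intervals.

\begin{table}[ht]
\begin{center}
\begin{tabular}{llll}
\hline
Modalities&lower bound&upper bound&orders that suffice\\
\hline
$\D$, $\psub$, or both&\PS\ (\ref{lem:hard})&\PS\ (\ref{thm:sub})&one compact $X\sub\R$ (\ref{cor:single})\\[3pt]
$\Db$, $\psup$, or both&\PS\ (\ref{lem:hard})&decidable (\ref{thm:sup})&those built from sketches (\ref{prop:sketch rep})\\
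\hline
\end{tabular}
\caption{Satisfiability over the class of all linear orders}\label{table}
\end{center}
\end{table}

\subsection{Complexity}

The proof of theorem~\ref{thm:sup} puts no explicit bound on the size of a sketch, because it keeps finite parts of a box whole. A version of lemma~\ref{lem:stable} that worked at all sides of a box at once might supply one.

\begin{problem}
Is satisfiability of $\Lsup$-formulas in \PS?
\end{problem}

\subsection{Axioms}

The valid formulas of each language form a decidable set, but our arguments are semantic and do not suggest a Hilbert system.

\begin{problem}
Is the logic of $\D$ over the class of all linear orders finitely axiomatisable?
\end{problem}

\end{document}
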